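# Sharp balance rates for optimal matching without replacement, and the Guo–Rothenhäusler conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that optimal pair matching on $d\ge2$ continuous covariates leaves an imbalance of order at most $n^{-2/d}$ for regular designs. This holds for the ordinary Mahalanobis distance as well as its square, and the rate is optimal over smooth functions (up to a logarithm if $d=2$). Guo and Rothenhäusler conjectured that the paired randomization test is valid for $d\le3$. For propensity scores bounded below, we prove this for $d=2$, and for $d=3$ when the design is Hölder of order above $1/2$. For $d=3$ we disprove it at every order below $1/2$. The main step is to show that augmenting paths are short, by identifying them with loop-erased random walks.

## 1. Setting and results

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be compact and convex with nonempty interior. Let $(X_i,Z_i)_{i\le n}$ be i.i.d. in $\Omega\times\{0,1\}$. Assume that the density $f$ of $X$ and the propensity score $e(x)=\mathbb P(Z=1\mid X=x)$ satisfy, for some $\eta>0$,
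$$\eta\le f\le 1/\eta,\qquad \eta\le e\le \tfrac12-\eta\quad\text{on }\Omega.\tag{A}$$
Put $q=(q_0,q_1)=(f(1-e),fe)$ and
$$h=n^{-1/d},\qquad \omega(t)=\sup_{|w|\le t}\int_{\Omega\cap(\Omega-w)}|q(x+w)-q(x)|\,dx .$$
Always $\omega(t)\to0$ as $t\to0$. If $f$ and $e$ are $\gamma$-Hölder, then $\omega(t)=O(t^\gamma)$.

A matching is an injection $\sigma$ from the $n_1$ treated units to the $n_0$ controls. Fix $p\ge1$ and $\kappa\ge1$, and let $\mathcal A$ be the set of symmetric matrices with spectrum in $[1/\kappa,\kappa]$. Define
$$\mathrm{cost}_A(\sigma)=\frac1{n_1}\sum_{Z_i=1}|A^{1/2}(X_i-X_{\sigma(i)})|^p,\qquad B_n(\sigma,g)=\frac1{n_1}\sum_{Z_i=1}\{g(X_i)-g(X_{\sigma(i)})\},$$
with $B_n=0$ unless $1\le n_1\le n_0$. Let $\sigma_A$ minimize $\mathrm{cost}_A$. Call $\sigma$ *$\varepsilon$-optimal for $A$* if $\mathrm{cost}_A(\sigma)\le\mathrm{cost}_A(\sigma_A)+\varepsilon h^p$. *Mahalanobis matching* is the case $p=1$ with $A$ the inverse sample covariance.

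For $1<s\le2$, let $\mathcal G_s$ be the class of $g\in C^1(\Omega)$ with $|\nabla g|\le1$ and $|\nabla g(x)-\nabla g(y)|\le|x-y|^{s-1}$.

### Previous results

Guo and Rothenhäusler [GR, Proposition 1] study the paired difference-in-means randomization test after Mahalanobis matching. They assume the sharp null, $e<1/2$, and their Assumption 1 (unconfoundedness, overlap, more than four moments, and nondegenerate variances). They prove that the test is asymptotically valid if and only if
$$B_n(\hat\sigma,\mu)=o_P(n^{-1/2}),\qquad \mu(x)=\mathbb E(Y\mid X=x).\tag{1}$$
They verify (1) for one covariate with a continuous positive density on an interval, when $e<1/2-\eta$ and $\mu$ is Lipschitz. They conjecture that validity persists with up to three covariates.

The best bounds I know for $d\ge2$ are those of Jin [J]. They concern $p=2$, $\Omega=[0,1]^d$, and $f,e\in C^1$.

- For $d\le3$, the imbalance is $o_P(n^{-1/2})$ uniformly over a $C^2$ ball. This allows a root-$n$ consistent matrix $\hat A$ and an optimization gap $o_P(1/n)$.
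- For one $C^2$ function, the imbalance is $O_P\big(n^{-2/d}(\log n)^{1+2/d}+n^{-1/4-1/d}(\log n)^{1/2+1/d}\big)$.

Jin also gives counterexamples for $d\ge4$. The proof uses the quadratic structure, and $p=1$ is left open. For matching *with* replacement, a bias of order $n^{-2/d}$ is known [AI, VTY].

### New results

**Theorem 1.** Assume (A). There is $C=C(\Omega,\eta,\kappa,p,s)$ such that the following hold for all $n\ge2$.

(a) For every $A\in\mathcal A$ and every 1-Lipschitz $g$,
$$\mathbb E|B_n(\sigma_A,g)|\le C\{h^2+h\,\omega(h)\}.$$

(b) For every $A\in\mathcal A$,
$$\mathbb E\sup_{g\in\mathcal G_s}|B_n(\sigma_A,g)|\le C\{h^s+h\,\omega(h)\},$$
where $h^s$ is replaced by $h^2\log n$ if $d=s=2$.

(c) Let $p\le2$. Let $\mathcal G$ be the class $\{g\}$ of (a) or the class $\mathcal G_s$ of (b), and let $b_n$ be the corresponding bound. Put $\beta=1/2$ if $d\ge3$ and $\beta=1/3$ if $d=2$. With probability at least $1-C/n$, simultaneously for all $A\in\mathcal A$, all $\varepsilon\in[0,1]$, and all $\sigma$ that are $\varepsilon$-optimal for $A$,
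$$\sup_{g\in\mathcal G}|B_n(\sigma,g)|\le C\{b_n+h\varepsilon^\beta+hn^{-1/2}(\log n)^C\}.$$

For Lipschitz $f,e$ and exact optimizers, the comparison is as follows.

| | [J], $p=2$ | Theorem 1, all $p\ge1$ |
|---|---|---|
| one function, $d=2$ | $n^{-3/4}\log n$ | $n^{-1}$ |
| one function, $d=3$ | $n^{-7/12}(\log n)^{5/6}$ | $n^{-2/3}$ |
| one function, $d\ge4$ | $n^{-2/d}(\log n)^{1+2/d}$ | $n^{-2/d}$ |
| $C^2$ ball, $d=2$ | $o(n^{-1/2})$ | $n^{-1}\log n$ |
| $C^2$ ball, $d=3$ | $o(n^{-1/2})$ | $n^{-2/3}$ |

Part (c) contains Jin's uniform balance theorem for $d=2,3$. Indeed, for $p=2$ a gap $o_P(1/n)$ means $\varepsilon=o_P(n^{2/d-1})$, and then $h\varepsilon^\beta=o_P(n^{-1/2})$. The matrix $\hat A$ no longer needs to converge.

**Corollary 2.** Assume (A), the sharp null, Assumption 1 of [GR], and that $\mu$ is Lipschitz. After Mahalanobis matching, the paired randomization test is asymptotically valid if $d=2$, or if $d=3$ and $\omega(t)=o(t^{1/2})$.

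*Proof.* For large $\kappa$, the inverse sample covariance lies in $\mathcal A$ with probability tending to one. Theorem 1(c) with $\varepsilon=0$ gives (1). ∎

As in [J], we assume that $e$ is bounded below, which [GR] do not.

**Theorem 3.**

(a) Under (A) there is $c>0$ such that, with probability tending to one, every matching $\sigma$ has $\sup_{\mathcal G_s}|B_n(\sigma,g)|\ge cn^{-s/d}$.

(b) Let $\Omega=[0,1]^3$ and $0<\gamma<1/2$. There are $\gamma$-Hölder $f,e$ satisfying (A), and $g\in C^1(\Omega)$, such that Mahalanobis matching has $\sqrt n\,|B_n(\hat\sigma,g)|\to\infty$ in probability along a subsequence.

Taking $Y(0)=Y(1)=g(X)+N(0,1)$ in (b) violates (1). So the conjecture is false for $d=3$ under the hypotheses of [GR] alone, and the exponent $1/2$ in Corollary 2 is sharp.

**Method and credit.** Given the dual prices, the augmenting paths form a weighted random spanning tree. Mordant [M] used this change of variables for assignment with i.i.d. costs, and we adapt it to geometric costs. Spanning trees in assignment problems are also studied in [CSS]. The new step is an isoperimetric bound on the associated random walk, which proves that the optimal matching is local (Theorem 6). Symmetry then removes the first-order bias. For related locality questions on graphs with independent weights, see [KR, LS].

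## 2. The Poisson model and standard tools

Call $(D,\lambda_0,\lambda_1)$ *admissible* with parameter $\Lambda\ge2$ if $D$ is compact and convex, contains a ball of radius $\operatorname{diam}(D)/\Lambda>0$, and
$$\lambda_1\ge1/\Lambda,\qquad \lambda_0-\lambda_1\ge1/\Lambda,\qquad\lambda_0\le\Lambda\quad\text{on }D.$$
Balls $B(x,t)$ are closed. By homothety, $D\cap B(x,t)$ contains a ball of radius $t/\Lambda$ whenever $x\in D$ and $t\le\operatorname{diam}D$. So the restriction to $D\cap B(x,t)$ is admissible with parameter $2\Lambda$.

Let $\Pi$ consist of independent Poisson processes on $D$: $N_0$ controls with intensity $\lambda_0$, and $N_1$ treated points with intensity $\lambda_1$. Let $\lambda$ be its intensity measure on $D\times\{0,1\}$. Let $M(\Pi)$ be the matching of all treated points that minimizes $\sum|x-y|^p$. It is empty if $N_1>N_0$. We identify edges with line segments.

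In Sections 2–4, constants $c,C$ depend only on $d,p,\Lambda$. We write $\operatorname{se}(R)$ for any bound $C\exp(-R^a)$ with such constants $C,a>0$. These bounds are stable under polynomial factors, positive powers, substitutions $R\mapsto cR^b$, and sums over dyadic multiples of $R$. If a random radius has tail $\operatorname{se}(R)$, then Cauchy–Schwarz shows that the number of points within that radius of a fixed point has bounded moments of every order.

We use the Chernoff and McDiarmid inequalities and the following facts.

**Poisson calculus** [LaP, Chapters 4, 18, 19]. Mecke's formula states that $\mathbb E\sum_{z\in\Pi}F(z,\Pi)=\int\mathbb EF(z,\Pi+z)\,\lambda(dz)$, and likewise for tuples. Put $\partial_zF=F(\Pi+z)-F(\Pi)$. For $F$ polynomially bounded in the number of points, and along any segment of finite intensity measures,
$$\operatorname{Var}F\le\int\mathbb E(\partial_zF)^2\lambda(dz),\qquad \frac d{dt}\mathbb E_{\lambda+t\lambda'}F=\int\mathbb E_{\lambda+t\lambda'}[\partial_zF]\,\lambda'(dz).\tag{2}$$

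**Networks** [LyP, Chapters 4, 6]. In a finite connected network, draw a spanning tree with probability proportional to the product of its conductances. By the Pemantle–Wilson theorem, its path between two vertices has the law of the loop-erased network random walk.

Cheeger's inequality states the following. Suppose every subset $U$ of a vertex set $W$ has boundary conductance at least $\iota\deg(U)$, where $\deg$ is total weighted degree. Then the transition operator killed outside $W$ has norm at most $1-\iota^2/2$ on $\ell^2(\deg)$.

**Crofton's formula.** Let $\mathfrak m$ be the invariant measure on lines, suitably normalized. For a Borel subset $F$ of a $C^1$ hypersurface with unit normal $\mathbf n$, and a Borel set of lines $\mathcal L$,
$$\int_{\mathcal L}\#(\ell\cap F)\,\mathfrak m(d\ell)=\int_F\int_{S^{d-1}}\mathbf 1\{x+\mathbb R\zeta\in\mathcal L\}\,|\zeta\cdot\mathbf n(x)|\,d\zeta\,\mathcal H^{d-1}(dx).$$

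## 3. Prices and the spanning tree

Write $y_j$ for the controls, $c_j(x)=|x-y_j|^p$, and $\varphi_{jk}=c_k-c_j$ for $j\ne k$. If $p>1$, then $\nabla\varphi_{jk}$ never vanishes. If $p=1$, it vanishes or is undefined only on the line through $y_j,y_k$, at points where $\varphi_{jk}=\pm|y_j-y_k|$.

Level sets of $\varphi_{jk}$ are therefore null. Almost surely, no nonempty sum of terms $\varphi_{jk}(x)$ over distinct treated points $x$ vanishes. In particular, the optimal matching and the shortest paths below are unique.

Suppose $N_0>N_1$. Let $S$ be the set of matched controls, and let $x_j$ be the partner of $j\in S$. The other controls are *free*. For $j\in S$ and $k\neq j$, give the arc $j\to k$ length $\varphi_{jk}(x_j)$. Shifting the treated points along a cycle, or along a simple path ending at a free control, gives another matching. So such cycles and paths have positive length.

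The *path of $j$* is the shortest path from $j$ to a free control. Let $v_j$ be its length (the *price*), $\pi(j)$ its next vertex, and $\bar y_j$ its endpoint (the *root*). For free $j$, put $v_j=0$ and $\bar y_j=y_j$. Define
$$u(x)=\min_k\{c_k(x)+v_k\},\qquad \delta_k(x)=c_k(x)+v_k-u(x)\ge0,$$
$$V_k=\{x\in D:\delta_k(x)=0\},\qquad F_{jk}=V_j\cap V_k .$$
We call $V_k$ the *cell* of $k$. The shortest-path equations and the definition of $u$ give
$$x_j\in F_{j\pi(j)},\qquad |x-y_k|\le u(x)^{1/p}\le\operatorname{dist}(x,\text{free controls})\quad(x\in V_k).\tag{3}$$
A matching $x_j\mapsto k(j)$ with matched set $S'$ has excess total cost
$$\Delta=\sum_{j\in S}\delta_{k(j)}(x_j)+\sum_{j\in S\setminus S'}v_j.\tag{4}$$

For any nonnegative prices, every matching costs at least $\sum_xu(x)-\sum_kv_k$. Equality holds if each treated point lies in its partner's cell and every control with positive price is used. This optimality certificate has two consequences.

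- If a treated point $z\in V_j$ is added, the new optimum matches $z$ to $j$ and shifts along the path of $j$.
- If control $j$ is deleted, the new optimum shifts along the path of $j$.

Define the measures
$$\nu_{jk}=\lambda_1|\nabla\varphi_{jk}|^{-1}\,\mathcal H^{d-1}|_{F_{jk}}.$$
They are symmetric in $j,k$ and depend only on the controls and $v$.

**Lemma 4.** Given the controls, on $\{N_0>N_1\}$ the law of $(S,\pi,v,(x_j))$ is
$$e^{-\int\lambda_1}\prod_{j\in S}\nu_{j\pi(j)}(dx_j)\prod_{j\in S}dv_j,$$
where $v\in(0,\infty)^S$ and $\pi$ ranges over the cycle-free maps from $S$ to the controls.

*Proof.* Fix $S$ and $\pi$. Label the treated points by their partners. They have density $e^{-\int\lambda_1}\prod\lambda_1(x_j)$ on the set where $x_j\mapsto j$ is optimal with successor map $\pi$.

For arbitrary $(x_j)$, put $t_j=\varphi_{j\pi(j)}(x_j)$. Define $v$ by $v_j=t_j+v_{\pi(j)}$ on $S$ and $v=0$ off $S$. Up to a null set, the set above is
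$$\{v_j>0\text{ and }x_j\in F_{j\pi(j)}\text{ for all }j\in S\}.$$
Necessity is (3). Conversely, the certificate gives optimality, and the inequalities $v_j\le\varphi_{jk}(x_j)+v_k$ show that the $\pi$-paths are shortest.

Apply the coarea formula to each map $x_j\mapsto t_j$. The linear map $v\mapsto t$ is triangular with unit diagonal, because $\pi$ has no cycles. ∎

Identify all free controls to one vertex $*$, keeping parallel edges. Cycle-free maps $\pi$ are then exactly the spanning trees on $S\cup\{*\}$. So, given the controls, $S$ and $v$, the tree is weighted by the total masses of the $\nu_{jk}$.

The vector $(v_j)_{j\in S}$ has a density. Hence, almost surely, for all $j\in S$ and $k\ne j$, the measure $\nu_{jk}$ is finite and $F_{jk}$ lies in a $C^1$ hypersurface.

**Lemma 5.** Given the controls, for every $j$ and $t>0$,
$$\mathbb P\Big(N_0>N_1,\ j\in S,\ \int_{V_j}\lambda_1\le t\Big)\le t.$$

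*Proof.* By Mecke's formula, this probability is the expected $\lambda_1$-measure of the set of $x$ for which, in $\Pi+x$, the event holds and $x$ is matched to $j$.

For all such $x$, the remaining treated points are matched optimally to the controls other than $j$. So only the arcs leaving $j$ depend on $x$. Hence $v_k=\min(a_k,b_k+v_j)$, where $a_k$ is the distance from $k$ to a free control avoiding $j$, and $b_k$ is the distance from $k$ to $j$. Neither depends on $x$. Thus
$$V_j=\{z\in D: c_j(z)\le c_k(z)+\min(a_k-v_j,b_k)\text{ for all }k\ne j\}$$
belongs to a fixed nested family indexed by $v_j$. Since $x\in V_j$, all these $x$ lie in the union of the members of measure at most $t$. That union has measure at most $t$. ∎

## 4. Augmenting paths are short

Fix $o\in D$. If $N_0\le N_1$, put $\mathcal R_o=1+\operatorname{diam}D$. Otherwise let $\mathcal R_o$ be the least $R\ge1$ such that:

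- every $x\in D$ is within $(R\vee|x-o|)/10$ of a free control;
- the path of every control $j$, with its treated points, is within $(R\vee|y_j-o|)/10$ of $y_j$.

**Theorem 6.** In every admissible model, $\mathbb P(\mathcal R_o>R)\le\operatorname{se}(R)$. The same holds if one deterministic control is added to $\Pi$.

Take $o=0$. Since $\mathcal R_o\le1+10\operatorname{diam}D$, we may assume that $R$ is large and $R\le11\operatorname{diam}D$. The *scales* are $r=R,2R,4R,\dots$, up to the first one that is at least $\operatorname{diam}D$. The scale of $x$ is the least scale $r\ge|x|$, so $r/2\le R\vee|x|\le r$.

**Lemma 7.** There is $\theta\in(0,1)$ with the following property. For each fixed $b\in(0,1/2)$, with probability $1-\operatorname{se}(R)$, we have $N_0>N_1$ and every $x\in D$ is within $(R\vee|x|)^b$ of an *isolated* free control, meaning one with no other control within distance $\theta$.

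*Proof.* The first part localizes an expansion argument of [J]. At each scale $r$, partition $D$ into the Voronoi regions of a maximal $r^{b/4}$-separated subset. These regions have diameter at most $2r^{b/4}$ and volume at least $cr^{bd/4}$. By Chernoff bounds, with probability $1-\operatorname{se}(R)$, we have $N_0>N_1$ and, at every scale:

- each region meeting $B(0,2r)$ has at least $1+c$ times as many controls as treated points;
- $B(0,2r)$ has at most $Cr^d$ treated points.

We claim that then
$$u(x)\le(R\vee|x|)^{bp/2}\quad\text{for every treated }x.\tag{5}$$
Otherwise take a violating point of largest norm. Let $r$ be its scale, and let $T_0$ consist of this point. Let $T_{i+1}$ be the set of partners of all controls in the scale-$r$ regions meeting $T_i$. Consider $i\le(\log r)^2$.

If $x\in T_i$ and $y_k$ share a region, then $v_k\ge u(x)-(2r^{b/4})^p$. When this is positive, $k$ is matched and $u(x_k)\ge v_k$. We start above $(r/2)^{bp/2}$, so these lower bounds stay positive throughout.

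Each new point $x_k$ either has $|x_k|\le r$, or satisfies (5) and hence $|x_k-y_k|\le|x_k|^{b/2}$. By induction, $T_i\subset B(0,r+Cir^{b/2})\subset B(0,2r)$ and $|T_i|\ge(1+c)^i$. For $i=\lfloor(\log r)^2\rfloor$ this exceeds $Cr^d$, a contradiction. So (5) holds.

Next let $L=r^b/4$, and let $z$ range over a 1-net of $D\cap B(0,r)$. By (5), the matched controls in $B(z,L)$ have partners in $B(z,L+(2r)^{b/2})$. The expected number of treated points in the larger ball is at most $\int_{D\cap B(z,L)}\lambda_1+CL^{d-1/2}$. The expected number of isolated controls in $B(z,L)$ is at least $e^{-C\theta^d}\int_{D\cap B(z,L)}\lambda_0-C$, where the last term allows for the extra control.

For small $\theta$, the second mean exceeds the first by $cL^d$. Resampling a unit cube changes the number of isolated controls by a bounded amount. By the McDiarmid and Chernoff inequalities, $B(z,L)$ contains an isolated free control with probability $1-\operatorname{se}(r)$. Take a union bound over $z$ and $r$, and note that $L+1\le(r/2)^b$. ∎

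**Proof of Theorem 6.** By Lemma 7 and a union bound over scales, it suffices to prove the following. With probability $1-\operatorname{se}(R)$, every path starting in $B(0,R)$, with its treated points, stays within $R/20$ of its start.

Put $\rho=(5R)^b$. Below, $K$ denotes exponents depending only on $d$ and $p$. We choose $b$ small at the end. By Lemmas 5 and 7, (3), and Chernoff bounds, the following hold with probability $1-\operatorname{se}(R)$ for all $y_j\in B(0,4R)$.

1. An isolated free control lies within $\rho$ of $y_j$. Also $V_j\subset B(y_j,\rho)$, and $F_{jk}\neq\emptyset$ implies $|y_j-y_k|\le2\rho$.
2. The ball $B(y_j,3\rho)$ has at most $C\rho^d$ controls, and $B(0,4R)$ has at most $CR^d$.
3. If $j\in S$, then $\int_{V_j}\lambda_1\ge e^{-\rho}$.

These properties depend only on the controls, $S$ and $v$.

*Step 1: almost every line meets a level set of $\varphi_{jk}$ at most 8 times.* On almost every line, $\varphi_{jk}=P_1^{p/2}-P_2^{p/2}$, where $P_i(t)=(t-t_i)^2+r_i^2$, $r_i>0$, and $t_1\ne t_2$. The derivative has no zero in the closed interval between $t_1$ and $t_2$. Its other zeros are the zeros of
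$$\psi(t)=\log\frac{|t-t_1|}{|t-t_2|}+\Big(\frac p2-1\Big)\log\frac{P_1(t)}{P_2(t)}$$
on the two remaining half-lines. The function $\psi'$ is rational, has a pole at $t_1$, and has a numerator of degree at most 5. By Rolle's theorem, $\psi$ has at most 7 zeros on these half-lines. So $\varphi_{jk}$ takes each value at most 8 times.

*Step 2: isoperimetry.* Put $a_{jk}=\mathcal H^{d-1}(F_{jk})$ for $j\neq k$. We show that for every set $U\subset S$ of controls in $B(0,3R)$, and every $j\in U$,
$$\sum_{l\in U}\sum_ka_{lk}\le\rho^K\sum_{l\in U,\,k\notin U}a_{lk},\qquad \rho^{-K}|V_j|\le\sum_ka_{jk}\le\rho^K.\tag{6}$$

Choose an isolated free control $y$ within $\rho$ of $y_j$. Its price is zero, so its cell contains $D\cap B(y,\theta/2)$. This set contains a ball $G_j$ of radius $\theta/(2\Lambda)$. Let $\mathcal L_j$ be the set of lines meeting both $V_j$ and $G_j$.

From each point of $V_j$, the directions that hit $G_j$ include a cap of angular radius $c/\rho$. The integral of $|\zeta\cdot\mathbf n|$ over this cap is at least $c\rho^{-d}$ for every unit vector $\mathbf n$. Crofton's formula and Step 1 give the first bound below. Integrating the chord lengths of $V_j$, which are at most $2\rho$, gives the second:
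$$a_{jk}\le C\rho^d\,\mathfrak m(\mathcal L_j),\qquad |V_j|\le C\rho^d\,\mathfrak m(\mathcal L_j).$$

Each line of $\mathcal L_j$ contains a segment in $D\cap B(y_j,2\rho)$ joining $V_j$ to a free cell. The closed sets $\bigcup_{l\in U}V_l$ and $\bigcup_{k\notin U}V_k$ cover this segment and both meet it. So the segment meets some $F_{lk}$ with $l\in U$, $k\notin U$, and $|y_l-y_j|\le3\rho$. By Crofton's formula,
$$\mathfrak m(\mathcal L_j)\le C\sum_{l\in U,\ k\notin U,\ |y_l-y_j|\le3\rho}a_{lk}.$$
Summing and using property 2 gives the first inequality in (6). Taking $U=\{j\}$ gives the lower bound on $\sum_ka_{jk}$. The upper bound follows from $\mathfrak m(\mathcal L_j)\le C$.

*Step 3: removing large conductances.* Put $\chi=\rho^{-4d-1}$. Call a treated point $x$ *exceptional* if $|\nabla\varphi_{jk}(x)|<\chi^p$ for two distinct controls in $B(x,\rho)$.

Fix $x$ and $y_j$. If $|x-y_k|\ge\chi$, then $|\nabla c_k(x)|\ge\chi^{p-1}$, so the condition forces $y_k-x$ to make an angle at most $C\chi$ with $y_j-x$. As $d\ge2$, this confines $y_k$ to a set of volume at most $C\rho^d\chi$. At least one of the two controls is a Poisson point. By Mecke's formula, a unit cube contains an exceptional point with probability at most $C\rho^{2d}\chi=C\rho^{-2d-1}$. These events are independent for cubes more than $2\rho$ apart.

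Suppose a chain of exceptional points, with steps at most $2\rho$, starts in $B(0,3R)$ and reaches distance $\rho^2$ from its start. It contains $\lfloor\rho/10\rfloor$ points within $\rho^2$ of its start that are pairwise at least $8\rho$ apart. So such a chain exists with probability at most
$$CR^d\big(C\rho^{2d}\rho^{-2d-1}\big)^{\lfloor\rho/10\rfloor}=\operatorname{se}(R).$$

Split $\nu_{jk}=\nu'_{jk}+\nu''_{jk}$, where $\nu'_{jk}$ has density $\lambda_1/\max(|\nabla\varphi_{jk}|,\chi^p)$ on $F_{jk}$. For $j\in S$ with $y_j\in B(0,3R)$, the total mass $w_{jk}$ of $\nu'_{jk}$ satisfies
$$\rho^{-K}a_{jk}\le w_{jk}\le\rho^Ka_{jk}.\tag{7}$$
Independently *mark* each tree edge $\{j,\pi(j)\}$ with probability $(d\nu''_{j\pi(j)}/d\nu_{j\pi(j)})(x_j)$. A *cluster* is a component of the graph of marked edges on the controls, before free controls are identified.

Inside $B(0,3R)$, the treated point of a marked edge is exceptional. Treated points of adjacent edges share a cell, so they are within $2\rho$ of each other. Therefore, with probability $1-\operatorname{se}(R)$:

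4. Every cluster meeting $B(0,2R)$ has diameter at most $3\rho^2$.

*Step 4: the random walk.* Condition on the controls, $S$, $v$, and the unoriented set of marked edges, and suppose properties 1–4 hold. Integrate out the $x_j$ in Lemma 4. The unmarked edges then form a weighted spanning tree of the network $(w_{jk})$ in which the marked edges are contracted and the free controls are identified to $*$. We keep loops, so that degrees add under contraction.

Let $W$ be the set of clusters that meet $B(0,2R)$ and contain no free control. They lie in $B(0,3R)$. By (6) and (7), Cheeger's inequality applies to $W$ with $\iota=\rho^{-K}$. Moreover $\deg(W)\le R^K$, and by property 3 each cluster in $W$ has degree at least $\rho^{-K}e^{-\rho}$. So the walk from any cluster in $W$ stays in $W$ for $m$ steps with probability at most
$$\Big(\frac{\deg(W)}{\deg(\text{start})}\Big)^{1/2}\Big(1-\tfrac12\rho^{-2K}\Big)^m\le R^K\exp\Big(\rho-\tfrac12m\rho^{-2K}\Big).$$
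Take $m=\lceil R/\rho^3\rceil$, and choose $b$ so small that $\rho^{2K+5}\le R$. The bound is then $\operatorname{se}(R)$.

Each step, including the crossing of a cluster, moves at most $4\rho^2$. A walk started in $B(0,R)$ can therefore leave $W$ within $m$ steps only by reaching $*$. By the Pemantle–Wilson theorem, the path of a given control in $B(0,R)$ has at most $m$ unmarked edges with probability $1-\operatorname{se}(R)$. It then stays, with its treated points, within $4\rho^2(m+1)+\rho\le R/20$ of its start. A union bound over these controls completes the proof. ∎

**Proposition 8 (locality).**

(i) For almost every added point $z$ of either type, $M(\Pi+z)$ and $M(\Pi)$ differ only inside $B(z,R_z)$, where $\mathbb P(R_z>R)\le\operatorname{se}(R)$.

(ii) With probability $1-\operatorname{se}(L)$, the matchings of $\Pi$ and $\Pi\cap B(o,L)$ have the same edges meeting $B(o,L/2)$.

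(iii) Suppose $\operatorname{diam}D\ge2L$. With probability $1-\operatorname{se}(L)$, both configurations have $N_0>N_1$ and $\mathcal R_o\le L/4$, and they give the same prices and roots to the controls in $B(o,L/4)$.

*Proof.* (i) Use the two consequences of the certificate in Section 3. Take $R_z=\mathcal R_z(\Pi)$ for treated $z$, and $R_z=\mathcal R_z(\Pi+z)$ for a control.

(ii) Add the points outside $B(o,L)$ in order of distance from $o$. Mecke's formula and (i), applied in $D\cap B(o,|z-o|)$, bound the probability of a change by $C\int_{|z-o|>L}\operatorname{se}(|z-o|/2)\,dz$.

(iii) The first two assertions follow from Theorem 6. In both configurations, paths from $B(o,L/4)$ then stay in $B(o,L/2)$. By (ii), each is also available in the other configuration. So the shortest paths coincide. ∎

## 5. Proof of Theorem 1(a) and (b)

Replace $n$ by an independent Poisson sample size $N$ of mean $n$, and rescale by $x\mapsto A^{1/2}x/h$. This gives an admissible model on $D=A^{1/2}\Omega/h$, with intensities $q_i/\sqrt{\det A}$ at corresponding points and $\Lambda=\Lambda(\Omega,\eta,\kappa)$.

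Replace $g$ by $h^{-1}g(hA^{-1/2}\cdot)$, which is $\sqrt\kappa$-Lipschitz, and put
$$I(g)=\sum_{(x,y)\in M}\{g(x)-g(y)\}.$$
For sample size $n$ we have $n_1B_n(\sigma_A,g)=hI(g)$.

Let $J$ be the vector measure that spreads the vector $x-y$ uniformly along each edge $(x,y)\in M$. Then $I(g)=\int\nabla g\cdot dJ$ for $g\in C^1$. We write $|\cdot|$ for the total variation of a measure.

An edge meeting a unit cube $Q\ni o$ lies in $B(o,C\mathcal R_o)$, so $\mathbb E[|J|(Q)^2]\le C$. Now let $F=\int\psi\cdot dJ$, where $\psi$ is measurable, $|\psi|\le1$, and $\psi$ vanishes off a set $E$. Proposition 8(i) gives
$$|\partial_zF|\le CR_z\{1+\Pi(B(z,R_z))\}\,\mathbf 1\{R_z\ge\operatorname{dist}(z,E)\}.$$
By Hölder's inequality and (2),
$$\|\partial_zF\|_2\le\operatorname{se}(\operatorname{dist}(z,E)),\qquad\operatorname{Var}F\le Cr^d\ \text{ if $E$ is a cube of side $r\ge1$}.\tag{8}$$

**Lemma 9.** $|\mathbb EJ|(D)\le Cn\{h+\omega(h)\}$.

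*Proof.* First take constant intensities, and write $J_{D'}$ for the measure $J$ of the model on $D'$. Let $Q$ be a unit cube and $o\in Q$. For admissible $D'\supset B(o,L)$, Proposition 8(ii) and Cauchy–Schwarz give
$$|\mathbb EJ_{D'}-\mathbb EJ_{B(o,L)}|(Q)\le\operatorname{se}(L).$$
So along any sequence of balls exhausting $\mathbb R^d$, the measures $\mathbb EJ_{D'}$ converge locally in total variation, and the limit does not depend on the sequence.

The limit is translation invariant, hence a constant vector times Lebesgue measure. The symmetry $x\mapsto-x$ forces this vector to be zero. Using the display twice, we get
$$|\mathbb EJ_D|(Q)\le\operatorname{se}(\operatorname{dist}(o,\partial D)).$$

For general intensities, interpolate linearly between them and their values at $o$. All intermediate models are admissible. Apply (2) and (8), and take the supremum over $\psi$ supported in $Q$:
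$$|\mathbb EJ|(Q)\le\operatorname{se}(\operatorname{dist}(o,\partial D))+\sum_{i=0,1}\int_D|\lambda_i(z)-\lambda_i(o)|\operatorname{se}(|z-o|)\,dz .$$
Average over $o\in Q$ and sum over the lattice cubes contained in $D$.

Since $D$ is convex, $\partial D$ has area at most $Cnh$ and meets at most $Cnh$ lattice cubes. So the first terms and the boundary cubes contribute at most $Cnh$. Convexity of $\Omega$ gives $\omega(kt)\le k\omega(t)$ for integers $k\ge1$. The second terms therefore contribute at most
$$Cn\,\omega(h)\int(1+|w|)\operatorname{se}(|w|)\,dw\le Cn\,\omega(h).\qquad∎$$

By Lemma 9, (8), and $\sqrt n\le nh$,
$$\operatorname{Var}I(g)\le Cn,\qquad\mathbb E|I(g)|\le Cn\{h+\omega(h)\}.\tag{9}$$
These bounds extend from smooth to Lipschitz $g$ by uniform approximation.

For $g\in\mathcal G_s$, the rescaled gradient is bounded and varies by at most $C(2^kh)^{s-1}$ on a cube of side $2^k$. Enclose $D$ in a dyadic cube of side $2^m\asymp1/h$, and subdivide down to unit cubes. Choose a point of $D$ in each cube meeting $D$, and telescope $\nabla g$ along these points. With $\tilde J=J-\mathbb EJ$,
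$$\sup_{\mathcal G_s}\Big|\int\nabla g\cdot d\tilde J\Big|\le C|\tilde J(D)|+C\sum_{k<m}(2^kh)^{s-1}\sum_{\operatorname{side}(Q)=2^k}|\tilde J(Q)|+Ch^{s-1}|\tilde J|(D).$$
There are at most $Cn2^{-kd}$ cubes at level $k$, and $\mathbb E|\tilde J(Q)|\le C2^{kd/2}$ by (8). Hence
$$\mathbb E\sup_{\mathcal G_s}|I(g)|\le Cn\Big\{\omega(h)+h^{s-1}\sum_{k=0}^m2^{k(s-1-d/2)}\Big\}.\tag{10}$$
The sum is bounded unless $d=s=2$, when it is $O(\log n)$.

It remains to return to a fixed sample size. Let $I_m$ be computed from the first $m$ observations. Put $d_m=\mathbb E\sup_g|I_{m+1}(g)-I_m(g)|$, with the supremum over all rescaled 1-Lipschitz functions. By Proposition 8(i),
$$\sum_m\mathbb P(N=m)d_m=\frac1n\int\mathbb E\sup_g|\partial_zI(g)|\,\lambda(dz)\le C.$$
The Poisson law is log-concave and $\mathbb P(N=n)\ge c/\sqrt n$. So $\mathbb P(N>m)$ for $m\ge n$, and $\mathbb P(N\le m)$ for $m<n$, are at most $C\sqrt n\,\mathbb P(N=m)$. Telescoping gives
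$$\mathbb E\sup_g|I_N(g)-I_n(g)|\le C\sqrt n\le Cnh.\tag{11}$$
Finally, $n_1\ge cn$ outside an event of exponentially small probability, and always $|B_n|\le\operatorname{diam}\Omega$. So (9)–(11) prove (a) and (b). ∎

## 6. Proof of Theorem 1(c)

We stay in the rescaled Poisson model, now with $p\le2$. For $0<t\le1/4$, put
$$\xi_j=\big(|y_j-\bar y_j|-v_j/t\big)_++\max_k\big(|\bar y_j-\bar y_k|-\delta_k(x_j)/t\big)_+,\qquad \Xi_t=\sum_{j\in S}\xi_j,$$
with $\Xi_t=0$ if $N_0\le N_1$.

Suppose $N_0>N_1$, and take a matching $x_j\mapsto k(j)$ as in (4). Since free controls are their own roots,
$$\sum_Sg(y_j)-\sum_{S'}g(y_j)=\sum_{j\in S}\{g(\bar y_j)-g(\bar y_{k(j)})\}+\sum_{j\in S\setminus S'}\{g(y_j)-g(\bar y_j)\}.$$
So by (4), for every 1-Lipschitz $g$,
$$\Big|\sum_Sg(y_j)-\sum_{S'}g(y_j)\Big|\le\Delta/t+\Xi_t.\tag{12}$$

Only nearby controls contribute to $\xi_j$. To see this, let $Q$ be a unit cube, $o\in Q\cap D$, $R\ge\mathcal R_o\vee10\sqrt d$, and $x\in Q\cap V_l$. Then $u(x)\le(R/10)^p$ and $y_l,\bar y_l\in B(o,3R/10)$. If $|y_k-o|=r>R$, then $|\bar y_k-\bar y_l|\le2r$, while $\delta_k(x)\ge(0.9r)^p-(0.1r)^p\ge0.8r$. Therefore
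$$|\bar y_k-\bar y_l|>\delta_k(x)/t\quad\Longrightarrow\quad y_k\in B(o,R)\ \text{ and }\ |\bar y_k-\bar y_l|\le2R.\tag{13}$$

**Lemma 10.** $\mathbb E\,\Xi_t\le Cnt^\alpha$, where $\alpha=1$ for $d\ge3$ and $\alpha=1/2$ for $d=2$.

*Proof.* We bound $\mathbb E\sum_{x_j\in Q}\xi_j$ for a unit cube $Q$, using Mecke's formula for the pair $(x_j,y_j)$. Suppose that in $\Pi^+=\Pi+x+y$ we have $N_0>N_1$, and the treated point $x\in Q$ is matched to the control $y$, with index $j$. A superscript $+$ refers to $\Pi^+$, and other quantities refer to $\Pi$.

Deleting the pair leaves $M(\Pi)$. So $v_k^+\le v_k$, with equality and the same root whenever the $\Pi^+$-path of $k$ avoids $j$. This is the case for $l=\pi^+(j)$, and for every $k$ with $\bar y_k^+\ne\bar y_j^+$. In particular
$$u^+(x)\le u(x)\le c_l(x)+v_l=u^+(x).$$
Thus $x\in V_l$, $\bar y_j^+=\bar y_l$, and $v_j^+=u(x)-|x-y|^p$. For the $k$ just described, $\delta_k^+(x)=\delta_k(x)=\varphi_{lk}(x)+v_k-v_l$.

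Put $R=\mathcal R_o(\Pi)\vee10\sqrt d$. By (13),
$$\xi_j^+\le R\,\mathbf 1\{0\le u(x)-|x-y|^p\le tR\}+2R\,\mathbf 1\{|x-y|\le R\}\sum_{k\ne l}\mathbf 1\{|\varphi_{lk}(x)+v_k-v_l|\le2tR\},$$
where the sum is now over all pairs of controls of $\Pi$ in $B(o,R)$. Here $R$, the function $u$, and the prices do not depend on $(x,y)$. Since $d\ge p$, the first term has $y$-integral at most $CR^Ct$.

For the second term use the coordinates $a=|x-y_k|$ and $b=|x-y_l|$. Let $r$ be the distance from $x$ to the line through $y_k,y_l$, and let $\ell=|y_k-y_l|$. After integrating over rotations about this line, the volume element is
$$C\,r^{d-3}\,ab\,\ell^{-1}\,da\,db .$$
For fixed $b$, the indicator confines $a^p$ to an interval of length $4tR$. Also $a\,da=a^{2-p}d(a^p)/p$, with $a\le2R$ and $p\le2$. For $d\ge3$, the set of such $x\in Q$ thus has volume at most $CR^Ct/\ell$. For $d=2$, treating the strip $r\le\sqrt{t/\ell}$ separately gives $CR^C\sqrt{t/\ell}$. Hence
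$$\mathbb E\sum_{x_j\in Q}\xi_j\le Ct^\alpha\,\mathbb E\Big[R^C\Big(1+\sum_{k\ne l}|y_k-y_l|^{-\alpha}\Big)\Big].$$
Because $2\alpha<d$, the sum over pairs in a deterministic ball has second moment polynomial in the radius. Theorem 6 and Cauchy–Schwarz on dyadic ranges of $R$ bound the last expectation by $C$. Sum over the at most $Cn$ cubes. ∎

**Lemma 11.** Let $F=\sup_{\mathcal G}|I(g)|$ or $F=\Xi_t$. For each $k$ there is $C$, independent of $A$ and $t$, such that
$$\mathbb P\big(F>\mathbb EF+\sqrt n(\log n)^C\big)\le Cn^{-k}.$$

*Proof.* Let $L$ be a large power of $\log n$. Group the terms of $I(g)$ or $\Xi_t$ by the unit cube $Q$ containing the treated point, and fix $o_Q\in Q\cap D$. Recompute each group from $\Pi\cap B(o_Q,L)$, and replace it by zero if $Q$ has more than $L$ points. Call the resulting functional $F'$.

By Proposition 8 and (13), $\mathbb P(F\ne F')\le Cn\operatorname{se}(L)$. This can be made smaller than any fixed power of $1/n$. Both functionals are polynomially bounded in $n$ and $N$, so $|\mathbb EF-\mathbb EF'|\le C$.

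Each recomputed group is at most $CL^2$ in absolute value, and resampling one unit cube affects at most $CL^d$ groups. Apply McDiarmid's inequality to $F'$. ∎

We now finish the proof. Conditioning on $N=n$ multiplies failure probabilities by at most $C\sqrt n$. Apply Lemmas 10 and 11 to all dyadic $t\in[n^{-2},1/4]$. An $\varepsilon$-optimal matching has $\Delta\le n\varepsilon$. Use (12) with $t\asymp(\varepsilon+n^{-2})^{1/(1+\alpha)}$, and note that $\beta=\alpha/(1+\alpha)\ge1/3$.

For each fixed $A$ and $k$, we conclude that with probability $1-Cn^{-k}$,
$$\sup_{\operatorname{Lip}(g)\le1}|B_n(\sigma,g)-B_n(\sigma_A,g)|\le Ch\{\varepsilon^\beta+n^{-1/2}(\log n)^C\}\tag{14}$$
for all $\varepsilon\in[0,2]$ and all $\varepsilon$-optimal $\sigma$. By Lemma 11, (9) and (10), with the same probability,
$$\sup_{\mathcal G}|B_n(\sigma_A,g)|\le C\{b_n+hn^{-1/2}(\log n)^C\}.$$

Choose $k$ large enough for a union bound over an $n^{-4}$-net of $\mathcal A$. Passing to the nearest net point changes every average cost by at most $Cn^{-4}$. Since $h^p\ge1/n$, a matching that is $\varepsilon$-optimal for $A$ is $(\varepsilon+n^{-2})$-optimal for that net point when $n$ is large. This proves (c). ∎

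## 7. Proof of Theorem 3

**(a)** This is a standard bump construction. Count the treated points with no other sample point within $2h$. The mean is at least $cn$, and replacing one observation changes the count by $O(1)$. So there are at least $cn$ such points with probability tending to one.

Let $\phi\ge0$ be smooth and supported in the unit ball, with $\phi(0)=1$. Put $g=c'h^s\sum\phi((\cdot-X_i)/h)$, summed over these points. The supports are disjoint, so $g\in\mathcal G_s$ for small $c'$. It vanishes at all controls. Hence $B_n(\sigma,g)\ge ch^s$ for every $\sigma$.

**(b)** Let $p=1$, $k_m=2^{3^m}$, and $a_m=2^{-m}k_m^{-\gamma}/10$. Define the design by
$$q_0=\tfrac34,\qquad q_1(x)=\tfrac14+\sum_{m\ge1}a_m\sin(2\pi k_mx_1).$$
Then $f=q_0+q_1$ and $e=q_1/f$ are $\gamma$-Hölder and satisfy (A). Fix $A=\operatorname{Var}(X)^{-1}$.

Take $n=k_m^3$ and $g_m(x)=k_m^{-1}\sin(2\pi k_mx_1)$. After rescaling, $g_m$ becomes $G(z)=\sin(w\cdot z)$ for a fixed $w\neq0$. We claim that in the Poisson model
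$$\mathbb EI(G)\ge ca_mn\quad\text{for large }m.\tag{15}$$

Keep first only the terms of $q_1$ with index below $m$. This design is $Ck_{m-1}$-Lipschitz, so (9) gives $|\mathbb EI(G)|\le Cnk_{m-1}/k_m=o(a_mn)$. By (2) and (8), the terms with index above $m$ change the mean by at most $Cnk_{m+1}^{-\gamma}=o(a_mn)$. It remains to switch on the $m$th term linearly. By (2), the derivative of the mean is
$$\frac{a_m}{\sqrt{\det A}}\int_DG(z)\,\mathbb E[\partial_zI(G)]\,dz,\tag{16}$$
where $z$ is added as a treated point.

When $N_0>N_1$, we have $\partial_zI(G)=G(z)-G(z+Y)$, where $z+Y$ is the root of the control whose cell contains $z$. Fix $L$ and let $B(z,L)\subset D$. By Proposition 8(iii), we may compute $Y$ from $\Pi\cap B(z,L)$, changing the expectation by $\operatorname{se}(L)$.

On this ball the intensities oscillate by $o(1)$ as $m\to\infty$, uniformly in $z$ and along the interpolation. So we may replace them by constants, with a further error $o(1)$. In the resulting model, put $Y=0$ if $N_0\le N_1$. Then $Y$ has a symmetric law, and
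$$\mathbb E[G(z)-G(z+Y)]=G(z)\,\mathbb E[1-\cos(w\cdot Y)].$$

By Theorem 6, $\mathbb P(0<|Y|\le C)\ge1/2$ for large $L$. When $Y\ne0$, the point $z+Y$ is a control, so $\mathbb P(Y\in E\setminus\{0\})\le\Lambda|E|$ for every Borel set $E$. Together these give $\mathbb E[1-\cos(w\cdot Y)]\ge c$, with $c$ independent of $L$, $z$ and $m$.

Now $\int_DG^2\ge cn$, and the points within $L$ of $\partial D$ contribute $o(n)$ to the integral in (16). Taking $L$ large and then $m$ large shows that (16) is at least $ca_mn$. This proves (15).

For $n=k_m^3$, consider the bounded linear functionals
$$\Phi_m(g)=hn^{-1/2}\,\mathbb EI_N(g)\qquad\text{on }C^1(\Omega).$$
The functions $g_m$ are bounded in $C^1$, and (15) gives $\Phi_m(g_m)\ge ca_mk_m^{1/2}\to\infty$, because $\gamma<1/2$. By the uniform boundedness principle, there is a single $g\in C^1(\Omega)$ with $|\Phi_m(g)|\to\infty$ along a subsequence. By (9) and (11), $I_n(g)=\mathbb EI_N(g)+O_P(\sqrt n)$. Hence $\sqrt n\,|B_n(\sigma_A,g)|\to\infty$ in probability along this subsequence.

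Finally, the inverse sample covariance is $A+O_P(n^{-1/2})$, so the two costs agree up to a factor $1+O_P(n^{-1/2})$. Theorem 6, a union bound over unit cubes, and conditioning on $N=n$ give $\mathrm{cost}_A(\sigma_A)=O_P(h(\log n)^C)$. So the Mahalanobis matching $\hat\sigma$ is $\varepsilon$-optimal for $A$ with $\varepsilon=O_P(n^{-1/2}(\log n)^C)$. By (14),
$$B_n(\hat\sigma,g)-B_n(\sigma_A,g)=O_P\big(n^{-7/12}(\log n)^C\big)=o_P(n^{-1/2}).$$
This proves (b). ∎
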